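\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\bf C}}
\newcommand{\db}{\bar\partial}
\newcommand{\Lv}{{\bf L}_v}
\newcommand{\bp}{{\bf Proof.}\hspace{2mm}}
\newcommand{\qe}{\hfill$\Box$}

\begin{document}

\title{\bf Holomorphic Equivariant Cohomology\\ via Cartan's Homotopy Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract}\hspace{2mm}
Let $v$ be a transversal holomorphic vector field with zero set $Y$ on a compact complex manifold $X$, and let $\xi$ be
a holomorphic vector bundle on $X$. By a theorem of Bismut and Feng, restriction to $Y$ identifies the cohomology of
$\db+i(v)$ on $\xi$-valued forms with the Dolbeault cohomology of $\xi|_Y$. We give a short proof by calculus alone,
using Cartan's formula, one radial integral and cut-off functions.

\noindent{\bf 2020 Mathematics Subject Classification 32M25, 32C35, 58A10}}

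\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$ with holomorphic tangent bundle $TX$, and let $\xi$ be a
holomorphic vector bundle on $X$. We grade the smooth $\xi$-valued forms by
$$\Omega^{(r)}(X,\xi)=\bigoplus_{q-p=r}\Omega^{p,q}(X,\xi).
\eqno(1.1)$$
If $v$ is a holomorphic vector field, the contraction $i(v)$ anticommutes with $\db$. Hence the odd derivation
$$\db_v=\db+i(v):\Omega^{(r)}(X,\xi)\to\Omega^{(r+1)}(X,\xi)
\eqno(1.2)$$
has square zero. Its cohomology is the {\bf holomorphic equivariant cohomology} of $X$ with coefficients in $\xi$
(cf. [L], [F]).

Let $Y$ be the zero set of $v$. Along $Y$ the bracket $u\mapsto[v,u]$ defines an endomorphism $\Lv$ of $TX|_Y$.
The field $v$ is {\bf transversal} if $Y$ is a complex submanifold and
$$TX|_Y=TY\oplus\Lv(TX|_Y)
\eqno(1.3)$$
(cf. [F, Sect.2, b)]). Equivalently, $\Lv$ induces an automorphism of the normal bundle. We allow $Y$ to be empty, or
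to have components of different dimensions. Since $v$ vanishes on $Y$, the inclusion $j:Y\to X$ satisfies
$j^*\db_v=\db j^*$.

\bigskip
Carrell and Lieberman [CL] used the Koszul complex of $v$ to relate the cohomology of a K\"ahler manifold to the zeros of
$v$, and Liu [L] studied the complex (1.2) on general compact complex manifolds. The following theorem is due to Bismut
[Bis, Theorem 5.1] for $\xi=\C$ and to Feng [F, Theorem 1.1] for arbitrary $\xi$.

\bigskip
{\bf Theorem 1.1} {\it If $v$ is transversal, then the restriction map
$$j^*:(\Omega^{(\cdot)}(X,\xi),\db_v)\to(\Omega^{(\cdot)}(Y,\xi|_Y),\db)
\eqno(1.4)$$
induces an isomorphism on cohomology in every degree.}

\bigskip
We know of two earlier methods. Feng's uses Hodge theory, a Witten deformation and the Bismut--Lebeau localization
estimates. Bismut's is much shorter and is the closest to ours; we describe it following Bruzzo and Rubtsov
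[BR2, Sect.3]. One computes the cohomology sheaves of the holomorphic Koszul complex of $v$, compares the
\v Cech--Koszul spectral sequences of $X$ and $Y$, and returns to smooth forms by the \v Cech--Dolbeault comparison.
This argument adapts to coefficients in $\xi$, and it can be condensed in the language of hypercohomology. In either
form it rests on three results: the exactness of the Koszul resolution, the Dolbeault--Grothendieck lemma, and a
comparison theorem for complexes of sheaves.

\bigskip
The proof below needs none of these results and no elliptic theory. In particular, we never solve a $\db$-equation.
Instead of treating $\db$ and $i(v)$ one after the other, we invert their sum directly. Near a point of $Y$, a change
of frame turns $\db_v$ into $\db+i(E)$, where $E$ is the Euler field in the normal variables. The anticommutator of this
operator with its own complex conjugate is the Lie derivative along the real radial field. So the usual proof of the
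Poincar\'e lemma for $d$ works for $\db+i(E)$, and cut-off functions then give the theorem.

The separate devices are classical. The splitting of $d+i(E+\bar E)$ into two conjugate differentials is familiar from
the theory of holomorphic Killing fields (see for example [BG]). The flow of the Euler field is a standard way to
contract the {\it holomorphic} Koszul complex (see for example [P, Sect.2]). The form (3.4), which we use away from $Y$,
goes back to Bott [Bot] (see also [L] and [BR1, Sect.3]). Our contribution is the observation that the conjugate
differential contracts the whole complex of {\it smooth} forms near a point of $Y$, and that this suffices for
Theorem 1.1.

\section{The operator $\db_v$ and a Poincar\'e lemma near $Y$}

In {\bf a)} we prove a Poincar\'e lemma for the Euler field, and in {\bf b)} we transfer it to $v$.
Throughout, ``near $x$'' means on a neighborhood of $x$ in the ambient manifold.

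\bigskip
\noindent{\bf a) The Euler field and the conjugate differential}

\bigskip
Let $U\subset\C^l\times\C^m$ be a polydisc centered at $0$, with coordinates $(y,z)$. Let $j$ be the inclusion of
$U_0=U\cap\{z=0\}$, and set
$$E=\sum_{\alpha=1}^m z^\alpha\frac{\partial}{\partial z^\alpha},\qquad
D=\db+i(E),\qquad \bar D=\partial+i(\bar E).
\eqno(2.1)$$
The operator $\bar D$ lowers the degree $q-p$ by one. We have $D^2=0$, and so $\bar D^2=0$ by conjugation.
Cartan's formula for the Lie derivative along the real vector field $R=E+\bar E$ therefore gives
$$D\bar D+\bar DD=(D+\bar D)^2=(d+i(R))^2={\cal L}_R.
\eqno(2.2)$$

\bigskip
{\bf Lemma 2.1} {\it Let $\omega\in\Omega^{(r)}(U,\C)$ satisfy $D\omega=0$ and $j^*\omega=0$. Then there is
$\beta\in\Omega^{(r-1)}(U,\C)$ with $D\beta=\omega$ and $j^*\beta=0$, such that $\beta$ vanishes near every point of
$U_0$ near which $\omega$ vanishes.}

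\bigskip
\bp For $0\le t\le1$ define $\phi_t:U\to U$ by $\phi_t(y,z)=(y,tz)$. We take
$$\beta=\int_0^1\phi_t^*(\bar D\omega)\,\frac{dt}{t}.
\eqno(2.3)$$
Since $\bar E$ vanishes on $U_0$, we have $j^*\bar D\omega=\partial j^*\omega=0$. The map $\phi_0$ factors through $j$,
so $\phi_0^*\omega=0$ and $\phi_0^*\bar D\omega=0$. Thus the coefficients of $\phi_t^*\bar D\omega$ are smooth on
$[0,1]\times U$ and vanish at $t=0$. They remain smooth after division by $t$. Hence $\beta$ is smooth, and we may
differentiate under the integral sign.

The map $\phi_t$ is holomorphic and carries $E$ to $E$, so $\phi_t^*$ commutes with $D$. Moreover
$s\mapsto\phi_{e^s}$ is the flow of $R$. From (2.2) and $D\omega=0$ we get
$$D\beta=\int_0^1\phi_t^*({\cal L}_R\omega)\,\frac{dt}{t}
=\int_0^1\frac{d}{dt}(\phi_t^*\omega)\,dt=\omega-\phi_0^*\omega=\omega.
\eqno(2.4)$$
Since $\phi_t\circ j=j$ and $j^*\bar D\omega=0$, we have $j^*\beta=0$. Finally, suppose that $\omega$ vanishes on a
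small polydisc centered at a point of $U_0$. Every $\phi_t$ maps this polydisc into itself, so $\beta$ vanishes on it
too.\qe

\bigskip
\noindent{\bf b) The reduction of $\db_v$ to the Euler field}

\bigskip
In general no change of coordinates takes $v$ to $E$. But $\db_v$ involves only the holomorphic vector bundle $TX$ and
its section $v$, so a change of frame is enough.

\bigskip
{\bf Lemma 2.2} {\it Every point of $Y$ has an open neighborhood $U$ in $X$ with the following property.
If $\omega\in\Omega^{(r)}(U,\xi)$ satisfies $\db_v\omega=0$ and $j^*\omega=0$, then there is
$\beta\in\Omega^{(r-1)}(U,\xi)$ with $\db_v\beta=\omega$ and $j^*\beta=0$, such that $\beta$ vanishes near every point
of $Y\cap U$ near which $\omega$ vanishes.}

\bigskip
\bp Choose a coordinate polydisc $U$ centered at the given point, with $Y\cap U=\{z=0\}$, on which $\xi$ is
holomorphically trivial. Working componentwise, we may assume $\xi=\C$. Since $v$ vanishes for $z=0$, its power series
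gives
$$v=\sum_{\alpha=1}^m z^\alpha e_\alpha
\eqno(2.5)$$
with holomorphic vector fields $e_\alpha$. Along $Y$ we have $\Lv(\partial/\partial y^i)=0$ and
$\Lv(\partial/\partial z^\alpha)=-e_\alpha$. By (1.3), after shrinking the polydisc, the fields
$\partial/\partial y^i$, $e_\alpha$ form a frame of $TU$. So
$$A\frac{\partial}{\partial y^i}=\frac{\partial}{\partial y^i},\qquad
A\frac{\partial}{\partial z^\alpha}=e_\alpha
\eqno(2.6)$$
defines a holomorphic automorphism $A$ of the bundle $TU$, and $AE=v$. Extend $A$ by the {\it identity} on
$\overline{TU}$, and let it act pointwise on forms by
$(A^*\omega)(u_1,\ldots,u_k)=\omega(Au_1,\ldots,Au_k)$. Then $A^*$ is invertible, preserves bidegrees and supports, and
satisfies
$$A^*i(v)=i(E)A^*,\qquad j^*A^*=j^*,\qquad A^*\db=\db A^*.
\eqno(2.7)$$
The first identity holds because $AE=v$, and the second because $A$ is the identity on $TY\oplus\overline{TY}$.
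For the third, write a form as a sum of terms $\sigma\wedge\tau$, with $\sigma$ a smooth $(0,q)$-form and $\tau$ a
holomorphic $p$-form. Since $A^*$ fixes the forms of type $(0,\cdot)$ and $A^*\tau$ is holomorphic, both sides send
$\sigma\wedge\tau$ to $\db\sigma\wedge A^*\tau$.

By (2.7), $A^*\db_v=DA^*$, and Lemma 2.1 applies to $A^*\omega$. If $\beta'$ is the form it provides, then
$\beta=(A^*)^{-1}\beta'$ has the required properties.\qe

\section{The proof of Theorem 1.1}

We first prove the global version of Lemma 2.2.

\bigskip
{\bf Lemma 3.1} {\it If $\omega\in\Omega^{(r)}(X,\xi)$ satisfies $\db_v\omega=0$ and $j^*\omega=0$, then there is
$\beta\in\Omega^{(r-1)}(X,\xi)$ with $\db_v\beta=\omega$ and $j^*\beta=0$.}

\bigskip
\bp As $Y$ is compact, we can choose open sets $U_1,\ldots,U_N$ as in Lemma 2.2 and functions
$\rho_k\in C^\infty_c(U_k)$ such that, near each point of $Y$, some $\rho_k$ is identically $1$.

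Starting from $\omega_0=\omega$, we define forms $\omega_k$ with $\db_v\omega_k=0$ and $j^*\omega_k=0$. Given
$\omega_{k-1}$, let $\beta_k$ be the form which Lemma 2.2 provides for $\omega_{k-1}|_{U_k}$, and set
$$\omega_k=\omega_{k-1}-\db_v(\rho_k\beta_k),
\eqno(3.1)$$
where $\rho_k\beta_k$ is extended by zero. Then $\db_v\omega_k=0$, and $j^*\omega_k=0$ because $j^*\beta_k=0$.
For $x\in Y$ we have two facts.

\smallskip
(i) If $\rho_k=1$ near $x$, then $\omega_k=0$ near $x$, since $\db_v\beta_k=\omega_{k-1}$ on $U_k$.

(ii) If $\omega_{k-1}=0$ near $x$, then $\omega_k=0$ near $x$. Indeed, $\beta_k$ vanishes near $x$ if $x\in U_k$, and
$\rho_k$ vanishes near $x$ if $x\notin U_k$.

\smallskip
\noindent It follows that $\omega_N$ vanishes on a neighborhood of $Y$.

Take a Hermitian metric on $TX$, linear in its first argument, and consider on $X\setminus Y$ the $(1,0)$-form
$$\theta=\langle\,\cdot\,,v\rangle/|v|^2.
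\eqno(3.2)$$
Since $\theta(v)=1$ and $\db_v^2=0$, we have
$$\db_v\theta=1+\db\theta,\qquad \db_v(\db\theta)=0.
\eqno(3.3)$$
Hence the form
$$\eta=\theta\wedge\sum_{k=0}^n(-\db\theta)^k\in\Omega^{(-1)}(X\setminus Y,\C)
\eqno(3.4)$$
satisfies $\db_v\eta=1-(-\db\theta)^{n+1}=1$. The product $\eta\wedge\omega_N$ extends by zero to a smooth form on $X$
which vanishes near $Y$, and $\db_v(\eta\wedge\omega_N)=\omega_N$. By (3.1), the form
$$\beta=\sum_{k=1}^N\rho_k\beta_k+\eta\wedge\omega_N
\eqno(3.5)$$
satisfies $\db_v\beta=\omega$ and $j^*\beta=0$.\qe

\bigskip
{\bf Proof of Theorem 1.1.} Every $\sigma\in\Omega^{(r)}(Y,\xi|_Y)$ equals $j^*\tilde\sigma$ for some
$\tilde\sigma\in\Omega^{(r)}(X,\xi)$. Indeed, in a chart as in Lemma 2.2 we can pull back the components of $\sigma$ by
$(y,z)\mapsto y$, and a partition of unity combines these local extensions.

Suppose that $\db\sigma=0$. Then $j^*\db_v\tilde\sigma=0$, so Lemma 3.1 gives $\beta$ with
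$\db_v\beta=\db_v\tilde\sigma$ and $j^*\beta=0$. The form $\tilde\sigma-\beta$ is $\db_v$-closed and restricts to
$\sigma$. Thus $j^*$ is surjective on cohomology.

Suppose that $\db_v\omega=0$ and $j^*\omega=\db\sigma$ for some form $\sigma$ on $Y$. Then Lemma 3.1 applies to
$\omega-\db_v\tilde\sigma$, and so $\omega$ is $\db_v$-exact. Thus $j^*$ is injective on cohomology.\qe

\bigskip
{\bf Remark 3.2} The same proof gives Theorem 1.1 for a noncompact, second countable $X$. In Lemma 3.1 one takes a
sequence $(U_k,\rho_k)$ such that the supports of the $\rho_k$ are locally finite. The sum $\sum_k\rho_k\beta_k$ is then
locally finite, the forms $\omega_k$ stabilize near each point, and their limit takes the place of $\omega_N$.

\bigskip

\bigskip
\centerline{{\bf References}}

\bigskip
\noindent[Bis] J.-M. Bismut, Holomorphic and de Rham torsion, {\it Compositio Math.} 140 (2004), 1302--1356.

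\noindent[BG] J.-M. Bismut and S. Goette, Holomorphic equivariant analytic torsions, {\it Geom. Funct. Anal.}
10 (2000), 1289--1422.

\noindent[Bot] R. Bott, A residue formula for holomorphic vector fields, {\it J. Diff. Geom.} 1 (1967), 311--330.

\noindent[BR1] U. Bruzzo and V. Rubtsov, On localization in holomorphic equivariant cohomology, arXiv:0910.2019.

\noindent[BR2] U. Bruzzo and V. Rubtsov, Koszul complexes and spectral sequences associated with Lie algebroids,
arXiv:2012.09953.

\noindent[CL] J. B. Carrell and D. I. Lieberman, Holomorphic vector fields and Kaehler manifolds,
{\it Invent. Math.} 21 (1973), 303--309.

\noindent[F] H. Feng, Holomorphic equivariant cohomology via a transversal holomorphic vector field,
arXiv:math/0304200.

\noindent[L] K. Liu, Holomorphic equivariant cohomology, {\it Math. Ann.} 303 (1995), 125--148.

\noindent[P] I. Patyi, An analytic Koszul complex in a Banach space, arXiv:math/0509556.

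\end{document}
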